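\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VF}{\mathfrak{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Asym}{Asym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\newcommand{\AHom}{{}_A\!\Hom}
\newcommand{\RD}{\overline{\Diff}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
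\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Jets and Brackets of Every Order in Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to every order two second order theorems of Flood, Mantegazza, and Winther: the closure of antisymmetrized compositions of vector fields, and the criterion for jets to represent differential operators.
For an arbitrary calculus, we determine when a sum of $n$-fold compositions of first order operators drops in order, and we show that jets represent differential operators up to order $n$ exactly when a formal Poincar\'e lemma holds up to order $n$.
For regular calculi, the obstruction in each order is dual to the identities between vector fields that do not follow from their bracket.
We compute this obstruction for the standard bicovariant calculi on quantum groups.
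We also show that, for maximal exterior algebras, every subset of $\{3,4,\dots\}$ occurs as the set of orders in which jets fail to represent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
On a manifold, the commutator of two vector fields is a vector field.
By the Poincar\'e--Birkhoff--Witt theorem \cite{Rin}, commutators also account for every cancellation of leading terms among longer products of vector fields.
Dually, the $n$-jets represent the differential operators of order at most $n$, for every $n$.
Classically, then, whatever happens in higher order is already decided in order two.

Flood, Mantegazza, and Winther \cite{Symbols} carried the second order part of this picture to an algebra $A$ with an exterior algebra $\Omega^\bullet$, using their jet functors $J^n$ from \cite{Jets}.
They proved that antisymmetrized compositions of two vector fields are vector fields when $\Omega^2$ is the maximal prolongation $\Omega^2_{\max}$, and they characterized these compositions when $\Omega^1$ is flat \cite[Theorem 5.16, Theorem 5.32, Proposition 5.33]{Symbols}.
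Under a $\operatorname{Tor}$ condition on $E$, they also tied the representability of second order operators by $J^2E$ to the maximality of $\Omega^2$ \cite[Proposition 2.12]{Symbols}.
In higher order they settled the de Rham and universal calculi.
They also reduced the general question, when the jet sequence is left exact, to one about symmetric forms \cite[Corollary 2.10]{Symbols}.
In the sequel \cite{Connections}, representability in higher order enters as a hypothesis.

The aim of this paper is to treat all orders.
The classical situation turns out to be special: for some of the most familiar noncommutative calculi, order two does not decide the matter.

Several of our tools have predecessors.
For projective calculi with additional structure, a bracket on antisymmetric tensors appears in \cite{Beggs}, and algebras generated by vector fields appear in \cite[Chapter 6]{BM}.
The duality in \S\ref{ss:PBW} is an instance of nonhomogeneous quadratic duality over a base ring \cite{Pos}.
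A related description of maximal prolongations on quantum homogeneous spaces is given in \cite{Benner}.
The noncommutative Spencer operators are those of \cite{Connections}.
Further attributions accompany the individual results.

\subsection{Some consequences}
It is asked in \cite[\S1.1]{Symbols} which exterior algebra one should put over a given first order calculus.
The partial answer given there is that representability forces $\Omega^2=\Omega^2_{\max}$.
Since $J^n$ only involves forms of degree at most two, Theorem \ref{theo:poincare} decides whether any choice gives representability in all orders.
Moreover:
\begin{itemize}
\item Maximality is not sufficient. For the standard $m^2$-dimensional calculus on $\mathcal{O}_q(SL_m)$, with $m\ge3$, the jets of the maximal prolongation represent differential operators exactly in the orders $n<m$.
\item No test involving a fixed finite set of orders suffices. Representability in one order $n\ge3$ is independent of representability in all the others.
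\end{itemize}

\subsection{Overview of results}
For a left $A$-module $E$, we define submodules of $A\otimes E$ by
\begin{equation}\label{eq:M}
M^{-1}=A\otimes E,\qquad M^0=\ker(A\otimes E\to E),\qquad M^n=\{f\in M^{n-1}\mid df\in\Omega^1M^{n-1}\}.
\end{equation}
They yield the smallest notion of order that is representable and compatible with composition (Theorem \ref{theo:filtration}).
It agrees with the elemental order of \cite{Symbols} for $n\le2$, and for all $n$ when $\Omega^1$ is flat.

Our two main general theorems make no assumption on the ground ring, the algebra, the calculus, or the modules.
The first (Theorem \ref{theo:poincare}) says that $J^rE$ represents differential operators for all $r\le n$ if and only if
\begin{equation}\label{eq:H}
H^r(E)=\frac{\{\alpha\in\Omega^1\otimes E\mid d\alpha\in\Omega^2M^{r-2}\}}{d(A\otimes E)+\Omega^1M^{r-1}}
\end{equation}
vanishes for $2\le r\le n$.
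The first nonzero $H^r(E)$ is the quotient of $J^rE$ by the submodule generated by prolongations.
The second (Theorem \ref{theo:drop}) says that a sum of $n$-fold compositions of first order operators has order less than $n$ if and only if the corresponding sum of products of symbols annihilates an explicit module of tensors.
The bracket theorem of \cite{Symbols} is the case of two vector fields.

The bracket defines a graded enveloping algebra $U$.
Let $K_n$ consist of the elements of $U_n$ that act as zero on $A$.
For \emph{regular} calculi (Definition \ref{def:regular}) with $\Omega^2=\Omega^2_{\max}$, we obtain in each single order
\begin{equation}
J^nA/Aj^n(A)\cong\Hom_A(K_n,A),
\end{equation}
cf.\ Theorem \ref{theo:PBW}.
When $U$ is projective, representability in all orders is thus equivalent to a Poincar\'e--Birkhoff--Witt theorem for differential operators.

In \S\ref{s:examples} we evaluate the obstruction.
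For the bicovariant calculus on $\mathcal{O}_q(G)$ attached to a module $V$, the $n$-jets represent if and only if the intertwiners of $(\C\oplus V)^{\otimes n}$ are generated by those acting on two adjacent factors (Theorem \ref{theo:quantum}).
This gives representability in all orders for $SL_2$, $Sp_{2m}$, and $G_2$, and exact thresholds for $SL_m$ and $\mathit{Spin}_{2m+1}$, for the modules listed in Corollary \ref{cor:list}.
Finally, directed graphs realize an arbitrary set of exceptional orders (Theorem \ref{theo:graphs}).

\subsection{Notation}
Throughout, $\bk$ is a commutative ring, $\otimes$ and $\Hom$ are taken over $\bk$, and $A$ is a unital associative $\bk$-algebra.
Modules are left modules unless stated otherwise.
We write $\AHom$ and $\Hom_A$ for left and right $A$-linear maps.
Tensor powers of $A$-bimodules are taken over $A$, except for those of the vector fields $\VF$.
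An exterior algebra is a differential graded algebra $\Omega^\bullet$ with $\Omega^0=A$ which is generated by $A$ and $dA$.
Put
\[
N_d=\Big\{\sum a_i\otimes b_i\ \Big|\ \sum a_ib_i=0,\ \sum a_i\,db_i=0\Big\},\qquad
S^2_{\min}=\Big\{\sum da_i\otimes_Adb_i\ \Big|\ \sum a_i\otimes b_i\in N_d\Big\}.
\]
The maximal prolongation has $\Omega^2_{\max}=(\Omega^1\otimes_A\Omega^1)/S^2_{\min}$, cf.\ \cite[Lemma 1.32]{BM}.

We recall the definitions of \cite{Jets}, omitting the subscript $d$.
Let $P=(A\otimes A)/N_d$, $J^1F=P\otimes_AF$, and $j(x)=[1\otimes1]\otimes x$.
There are $A$-linear maps $\pi\colon J^1F\to F$ and $\iota\colon\Omega^1\otimes_AF\hookrightarrow J^1F$, given by $\pi(aj(x))=ax$ and $\iota(da\otimes x)=j(ax)-aj(x)$.
As $\bk$-modules,
\begin{equation}\label{eq:split}
J^1F=j(F)\oplus\iota(\Omega^1\otimes_AF).
\end{equation}
Consider the natural map
\begin{equation}\label{eq:eth}
\eth\colon J^1J^1F\longrightarrow(\Omega^1\oplus\Omega^2)\otimes_AF,\qquad aj(bj(x))\longmapsto(a\,db\otimes x,\ da\wedge db\otimes x).
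\end{equation}
Start from $J^0E=E$, $j^0=\id$, $j^1=j$, and $l^1=\id$.
For $n\ge2$, the inclusion $l^n\colon J^nE\hookrightarrow J^1J^{n-1}E$ is the kernel of $\eth\circ J^1(l^{n-1})$, and $j^n\colon E\to J^nE$ is defined by $l^n\circ j^n=j\circ j^{n-1}$.

The module $\Diff^n(E,F)$ consists of the maps $\widetilde\Delta\circ j^n$ with $\widetilde\Delta\in\AHom(J^nE,F)$.
Elements of $\Diff^1$ are called first order operators.
Such an operator has the symbol $\sigma_\Delta=\widetilde\Delta\circ\iota$, which satisfies
\begin{equation}\label{eq:leibniz}
\Delta(ax)=a\Delta(x)+\sigma_\Delta(da\otimes x).
\end{equation}
For any $\bk$-linear map $\Delta\colon E\to F$, we write $\widehat\Delta(a\otimes e)=a\Delta(e)$.
We put $p^n_E=\widehat{j^n}\colon A\otimes E\to J^nE$ and $N^n(E)=\ker p^n_E$.
The image of $p^n_E$ is the elemental jet module of \cite{Symbols}.

We say that $J^nE$ \emph{represents} if $\widetilde\Delta\mapsto\widetilde\Delta\circ j^n$ is an isomorphism $\AHom(J^nE,-)\to\Diff^n(E,-)$.
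This map is onto with kernel $\AHom(\coker p^n_E,-)$.
Hence $J^nE$ represents if and only if $p^n_E$ is surjective \cite[Corollary 2.5]{Symbols}, which is always the case for $n\le1$.

\section{The order of a differential operator}
\subsection{Recursive jets}
We regard $\Omega^\bullet\otimes E=\Omega^\bullet\otimes_A(A\otimes E)$ as a differential graded $\Omega^\bullet$-module, and write $d$ for $d\otimes\id$.
For a submodule $M\subseteq A\otimes E$, let $\Omega^kM$ be the span of the products $\omega f$ with $\omega\in\Omega^k$ and $f\in M$.
By right exactness,
\begin{equation}\label{eq:rightexact}
\Omega^kM=\ker\big(\Omega^k\otimes E\longrightarrow\Omega^k\otimes_A((A\otimes E)/M)\big).
\end{equation}
The Leibniz rule shows inductively that the $M^n=M^n(E)$ in \eqref{eq:M} are submodules.

\begin{defi}
The \emph{recursive $n$-jet module} is $\bar J^nE=(A\otimes E)/M^n$, with prolongation $\bar\jmath^{\,n}(e)=[1\otimes e]$.
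A $\bk$-linear map $\Delta\colon E\to F$ has \emph{recursive order at most $n$} if $\widehat\Delta(M^n)=0$.
We denote the set of such maps by $\RD^n(E,F)$.
\end{defi}

\begin{lemma}\label{lemma:key}
Let $\Delta\colon E\to F$ be $\bk$-linear and let $\nabla\in\Diff^1(F,G)$. For $f\in A\otimes E$ we have
\begin{equation}\label{eq:key}
\widehat{\nabla\circ\Delta}(f)=\nabla(\widehat\Delta f)-\sigma_\nabla\big((\id\otimes\widehat\Delta)(df)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:kernel}
\ker\widehat{j\circ\Delta}=\{f\in\ker\widehat\Delta\mid(\id\otimes\widehat\Delta)(df)=0\}.
\end{equation}
\end{lemma}
\begin{proof}
For $f=a\otimes e$, equation \eqref{eq:key} is \eqref{eq:leibniz} for $\nabla$ at $x=\Delta(e)$.
Taking $\nabla=j$, whose symbol is $\iota$, and using \eqref{eq:split} gives \eqref{eq:kernel}.
\end{proof}

\begin{theo}\label{theo:filtration}
Let $\Omega^1$ be any first order differential calculus.
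\begin{enumerate}
\item The functor $\RD^n(E,-)$ is represented by $\bar J^nE$, and it equals $\Diff^n(E,-)$ for $n\le1$.
\item $\RD^r(F,G)\circ\RD^s(E,F)\subseteq\RD^{r+s}(E,G)$.
\item Let $\mathcal{D}^n(E,-)\subseteq\Hom(E,-)$, for $n\ge1$, be representable subfunctors with $\Diff^1\subseteq\mathcal{D}^1$ and $\Diff^1\circ\mathcal{D}^n\subseteq\mathcal{D}^{n+1}$. Then $\RD^n\subseteq\mathcal{D}^n$ for all $n\ge1$.
\end{enumerate}
\end{theo}
\begin{proof}
By \eqref{eq:kernel} and \eqref{eq:rightexact}, the kernel of $\widehat{j\circ\bar\jmath^{\,n-1}}$ is $M^n$.
We therefore have an $A$-linear injection
\begin{equation}\label{eq:embed}
\bar J^nE\hookrightarrow J^1\bar J^{n-1}E,\qquad \bar\jmath^{\,n}(e)\longmapsto j(\bar\jmath^{\,n-1}(e)).
\end{equation}
\begin{enumerate}
\item Representability holds by definition. We have $\bar J^0E=E$, and \eqref{eq:embed} is onto for $n=1$.
\item The case $r=0$ is clear, and the case $r=1$ follows from \eqref{eq:key}.
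In general it suffices to treat $\bar\jmath^{\,r}\circ\Delta$ with $\Delta\in\RD^s(E,F)$.
By induction on $r$ and the case $r=1$, the map $j\circ\bar\jmath^{\,r-1}\circ\Delta$ lies in $\RD^{r+s}$.
By the injectivity of \eqref{eq:embed} for $F$, so does $\bar\jmath^{\,r}\circ\Delta$.
\item By the Yoneda lemma, the inclusion of $\mathcal{D}^n(E,-)$ in $\Hom(E,-)=\AHom(A\otimes E,-)$ is induced by an epimorphism out of $A\otimes E$.
If $L^n$ is its kernel, then $\Delta\in\mathcal{D}^n$ if and only if $\widehat\Delta(L^n)=0$.
By induction on $n$, we have $j\circ\bar\jmath^{\,n-1}\in\mathcal{D}^n$.
Hence $L^n\subseteq M^n$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Comparison with elemental jets}
\begin{prop}\label{prop:compare}
We have $M^n(E)\subseteq N^n(E)$.
Equality holds if $\Omega^1$ is flat as a right module.
It also holds if $J^rE$ represents for all $r<n$, and in particular for $n\le2$.
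\end{prop}
\begin{proof}
We have $N^0=M^0$.
By \eqref{eq:kernel}, $N^n$ consists of the $f\in N^{n-1}$ with $df\in\ker(\id\otimes p^{n-1}_E)$.
By \eqref{eq:rightexact}, this kernel contains $\Omega^1N^{n-1}$, and equals it if $\Omega^1$ is flat or $p^{n-1}_E$ is onto.
The claims follow by induction.
\end{proof}

\begin{rmk}
For flat $\Omega^1$, Theorem \ref{theo:filtration}(2) is thus the composition law of \cite[Proposition 3.23]{Symbols}.
\end{rmk}

\section{Representability in every order}
\subsection{Spencer operators}
The operators in this subsection and the complex they form are studied in \cite[\S3]{Connections}.
We claim no novelty for Lemma \ref{lemma:spencer}, and prove it to make clear that it needs no flatness.

Define $\Sp\colon J^1F\to\Omega^1\otimes_AF$ by $\Sp(j(x)+\iota(\alpha))=-\alpha$.
Then $\Sp(aj(x))=da\otimes x$, and so $\Sp(au)=a\Sp u+da\otimes\pi u$.
The last identity shows that
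\[
\Sp'\colon\Omega^1\otimes_AJ^1F\longrightarrow\Omega^2\otimes_AF,\qquad\omega\otimes u\longmapsto d\omega\otimes\pi u-\omega\wedge\Sp u,
\]
is well defined.
Evaluating on $w=aj(bj(x))$, we find
\[
\eth(w)=\big(\Sp\pi w-(\id\otimes\pi)\Sp w,\ -\Sp'\Sp w\big).
\]
We use the same letters $\pi$, $\Sp$, $\Sp'$ for the compositions with $l^n$ or $\id\otimes l^n$, and we put $J^{-1}=0$.
By \eqref{eq:split}, the map $(\pi,\Sp)$ then gives, for $n\ge1$,
\begin{equation}\label{eq:pairs}
J^nE\cong\big\{(u,\alpha)\in J^{n-1}E\oplus(\Omega^1\otimes_AJ^{n-1}E)\ \big|\ \Sp u=(\id\otimes\pi)\alpha,\ \Sp'\alpha=0\big\}.
\end{equation}

\begin{lemma}\label{lemma:spencer}
For $n\ge1$, the following sequence of $\bk$-modules is exact:
\[
0\longrightarrow E\xrightarrow{\ j^n\ }J^nE\xrightarrow{\ \Sp\ }\Omega^1\otimes_AJ^{n-1}E\xrightarrow{\ \Sp'\ }\Omega^2\otimes_AJ^{n-2}E.
\]
\end{lemma}
\begin{proof}
For $n=1$ this is \eqref{eq:split}.
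Let $n\ge2$ and argue by induction.
In \eqref{eq:pairs} we have $j^n(e)=(j^{n-1}(e),0)$, so the sequence is a complex and $j^n$ is injective.
An element of $\ker\Sp$ has the form $(u,0)$ with $\Sp u=0$.
Then $u=j^{n-1}(e)$ for some $e$, and $(u,0)=j^n(e)$.

Now let $\Sp'\alpha=0$ and put $\beta=(\id\otimes\pi)\alpha$.
We claim that $\Sp'\beta=0$.
This is trivial for $n=2$.
For $n\ge3$, we have $\Sp\pi=(\id\otimes\pi)\Sp$ on $J^{n-1}E$ by \eqref{eq:pairs}, and hence $\Sp'\beta=(\id\otimes\pi)\Sp'\alpha=0$.
By induction, $\beta=\Sp u$ for some $u\in J^{n-1}E$.
Then $(u,\alpha)\in J^nE$ is a preimage of $\alpha$.
\end{proof}

\subsection{The formal Poincar\'e lemma}
Let $n\ge2$.
For $\omega\in\Omega^1$ and $f\in M^{n-1}$, we have $d(\omega f)=(d\omega)f-\omega\wedge df\in\Omega^2M^{n-2}$.
The quotient $H^n(E)$ in \eqref{eq:H} therefore makes sense.

\begin{defi}
The \emph{formal Poincar\'e lemma holds for $E$ in order $n$} if $H^n(E)=0$.
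\end{defi}

\begin{theo}\label{theo:poincare}
Let $\Omega^\bullet$ be any exterior algebra over $A$, let $E$ be any module, and let $n\ge2$.
\begin{enumerate}
\item If $J^rE$ represents for all $r<n$, then $\coker p^n_E\cong H^n(E)$ as $\bk$-modules.
\item The module $J^rE$ represents for all $r\le n$ if and only if the formal Poincar\'e lemma holds for $E$ in the orders $2,\dots,n$.
\end{enumerate}
\end{theo}
\begin{proof}
Evaluating on $a\otimes e$ and on $\omega\otimes e$, we find
\begin{equation}\label{eq:chain}
\Sp\circ p^n_E=(\id\otimes p^{n-1}_E)\circ d,\qquad\Sp'\circ(\id\otimes p^{n-1}_E)=(\id\otimes p^{n-2}_E)\circ d.
\end{equation}
The image of $p^n_E$ contains $j^n(E)=\ker\Sp$.
Lemma \ref{lemma:spencer} thus gives
\begin{equation}\label{eq:coker}
\coker p^n_E\cong\ker\Sp'\big/(\id\otimes p^{n-1}_E)\big(d(A\otimes E)\big).
\end{equation}
Assume the hypothesis of (1).
For $r<n$, the map $\id\otimes p^r_E\colon\Omega^k\otimes E\to\Omega^k\otimes_AJ^rE$ is onto with kernel $\Omega^kM^r$, by Proposition \ref{prop:compare} and \eqref{eq:rightexact}.
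By \eqref{eq:chain}, the preimage of $\ker\Sp'$ in $\Omega^1\otimes E$ is then the numerator of $H^n(E)$.
The preimage of the denominator of \eqref{eq:coker} is the denominator of $H^n(E)$.
This proves (1), and (2) follows by induction on $n$.
\end{proof}

\begin{cor}\label{cor:two}
For every module $E$, we have $\coker p^2_E\cong\ker(\Omega^2_{\max}\otimes_AE\to\Omega^2\otimes_AE)$.
\end{cor}
\begin{proof}
Let $L$ be the quotient of $\Omega^1\otimes_AJ^1E$ by the $\bk$-span of the elements $da\otimes j(e)$.
By \eqref{eq:coker}, $\coker p^2_E$ is the kernel of $\Sp'\colon L\to\Omega^2\otimes_AE$.
The map $\id\otimes\iota$ sends $da\otimes db\otimes e$ to the class of $-(da)b\otimes j(e)$ in $L$.
These classes span $L$, and $\sum(da_i)b_i=0$ whenever $\sum a_i\otimes b_i\in N_d$.
So $\id\otimes\iota$ induces a surjection $\lambda\colon\Omega^2_{\max}\otimes_AE\to L$.

The composition $\Sp'\lambda$ is the natural projection to $\Omega^2\otimes_AE$.
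Neither $L$ nor $\lambda$ depends on $\Omega^2$, and the choice $\Omega^2=\Omega^2_{\max}$ shows that $\lambda$ is injective.
\end{proof}

\begin{rmk}
This removes the $\operatorname{Tor}$ condition from \cite[Proposition 2.12(3)]{Symbols}.
It also shows that the necessity of maximality asserted there requires $E$ to detect the difference between $\Omega^2_{\max}$ and $\Omega^2$, as $E=A$ does.
\end{rmk}

\subsection{Singular points}
The following example shows the theorem at work where $\Omega^1$ need not be flat.

\begin{eg}
Let $A$ be a commutative $\C$-algebra with its K\"ahler forms, and let $E=A/\m=\C$ for a maximal ideal $\m$.
Then $\Omega^\bullet\otimes E=\Omega^\bullet$ and $M^0=\m$.
The Leibniz rule gives $\m M^{n-1}\subseteq M^n$ by induction.
\begin{enumerate}
\item Suppose that $A=\C\oplus\m$ is graded, with $\m$ in positive weights. Then $J^nE$ represents for all $n$.

Indeed, the ideals $M^n$ are homogeneous.
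Contraction $i$ with the Euler derivation maps $\Omega^2M^{n-2}$ into $\Omega^1\m M^{n-2}\subseteq\Omega^1M^{n-1}$.
A $1$-form $\alpha$ of weight $w>0$ satisfies $w\alpha=di\alpha+i\,d\alpha$, so $H^n(E)=0$.

\item Let $A=\C[x,y]/(g)$ with $g=x^4+y^5+xy^4$, and let $\m=(x,y)$. Then some $J^nE$ does not represent.
The curve and the final computation below are Reiffen's \cite{Rei}.

The curve has a single branch at the origin, so its complete local ring is a subring of $\C[[t]]$ containing $t^c\C[[t]]$ for some $c$.
Differentiating in $t$ shows inductively that elements of $M^n$ vanish to order greater than $n$.
Hence $M^{n-1}\subseteq\m^7$ for large $n$.

Choose a polynomial $1$-form $\alpha$ with $d\alpha=g\,dx\wedge dy$.
If $H^n(E)=0$ for such an $n$, then $\alpha\equiv dh+g\beta+h'dg$ modulo $(x,y)^7$, for polynomials $h,h'$ and a polynomial $1$-form $\beta$.
Applying $d$ gives $g\equiv(gu)_x+(gv)_y$ modulo $(x,y)^6$, for some $u=\sum u_{ik}x^iy^k$ and $v=\sum v_{ik}x^iy^k$.
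The coefficients of $x^3y$ and $x^2y^3$ give $u_{01}=v_{10}=0$.
Those of $x^4$, $y^5$, and $xy^4$ then give the inconsistent system
\[
5u_{10}+v_{01}=u_{10}+6v_{01}=2u_{10}+5v_{01}=1.
\]
\end{enumerate}
\end{eg}

\section{Vector fields}
\subsection{Compositions of any length}
\begin{defi}
The \emph{leading tensors} of $f\in M^{n-1}(E)$ are the elements of $(\Omega^1)^{\otimes n}\otimes_AE$ obtained as follows.
For $n=0$, the only one is the image of $f$ in $E$.
For $n\ge1$, write $df=\sum\omega_if_i$ with $f_i\in M^{n-2}$, choose a leading tensor $\tau_i$ of each $f_i$, and form $-\sum\omega_i\otimes\tau_i$.
We denote by $\Sigma^n(E)$ the submodule generated by all leading tensors of elements of $M^{n-1}(E)$.
\end{defi}

By \eqref{eq:M}, every $f\in M^{n-1}$ has at least one leading tensor.
Given first order operators $\Delta_i\colon E_{i-1}\to E_i$ with $E_0=E$, we define the products of their symbols by
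\[
\sigma^{(0)}=\id_E,\qquad\sigma^{(i)}=\sigma_{\Delta_i}\circ(\id\otimes\sigma^{(i-1)})\colon(\Omega^1)^{\otimes i}\otimes_AE\longrightarrow E_i.
\]

\begin{theo}\label{theo:drop}
Let $\Omega^1$ be any first order differential calculus.
Let $\Delta\colon E\to F$ be a finite sum of compositions $\Delta_n\circ\dots\circ\Delta_1$ of first order operators, and let $\sigma$ be the sum of the corresponding maps $\sigma^{(n)}$.
Then
\begin{equation}\label{eq:leading}
\widehat\Delta(f)=\sigma(\tau)
\end{equation}
for every $f\in M^{n-1}(E)$ and every leading tensor $\tau$ of $f$.
In particular, $\Delta$ has recursive order at most $n-1$ if and only if $\sigma$ vanishes on $\Sigma^n(E)$.
\end{theo}
\begin{proof}
It suffices to prove \eqref{eq:leading} for a single composition.
The case $n=0$, where $\Delta=\id_E$, holds by definition.
For $n\ge1$, put $\Delta'=\Delta_{n-1}\circ\dots\circ\Delta_1$.
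Then $\widehat{\Delta'}(f)=0$ by Theorem \ref{theo:filtration}(2).
By \eqref{eq:key} and induction,
\[
\widehat\Delta(f)=-\sigma_{\Delta_n}\Big(\sum\omega_i\otimes\widehat{\Delta'}(f_i)\Big)=-\sigma_{\Delta_n}\Big(\sum\omega_i\otimes\sigma^{(n-1)}(\tau_i)\Big)=\sigma^{(n)}(\tau).\qedhere
\]
\end{proof}

The module $\VF$ of vector fields consists of the $X\in\Diff^1(A,A)$ with $X(1)=0$.
By \eqref{eq:leibniz}, this condition means $X=\sigma_X\circ d$, so it agrees with \cite[Definition 5.1]{Symbols}.
We write $\langle\omega,X\rangle=\sigma_X(\omega)$.
For $\xi=X_1\otimes\dots\otimes X_n$, put $c(\xi)=X_n\circ\dots\circ X_1$ and $\pair{\tau}{\xi}=\sigma^{(n)}(\tau)$, and extend both linearly in $\xi$.
For $n=2$, this is the pairing $\pair{\alpha\otimes\beta}{X\otimes Y}=\langle\alpha\langle\beta,X\rangle,Y\rangle$ of \cite{Symbols}.
Let $\Asym\subseteq\VF\otimes\VF$ be the annihilator of $S^2_{\min}$.
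Its elements pair with $\Omega^2_{\max}$.

\begin{cor}\label{cor:bracket}
Let $\Omega^1$ be any first order differential calculus.
\begin{enumerate}
\item For $\xi\in\VF^{\otimes n}$, we have $c(\xi)\in\RD^{n-1}(A,A)$ if and only if $\xi$ annihilates $\Sigma^n(A)$.
\item For $\xi\in\VF\otimes\VF$, we have $c(\xi)\in\VF$ if and only if $\xi\in\Asym$.
\item (Cartan formula.) For $\xi=\sum X_i\otimes Y_i\in\Asym$ and $\omega\in\Omega^1$, with $d\omega$ taken in $\Omega^2_{\max}$,
\[
\pair{d\omega}{\xi}=\sum Y_i\big(\langle\omega,X_i\rangle\big)-\langle\omega,c(\xi)\rangle.
\]
\item (Jacobi identity.) If $\zeta\in\Asym\otimes\VF$ and $\zeta'\in\VF\otimes\Asym$ have the same image in $\VF^{\otimes3}$, then $\eta=(c\otimes\id)\zeta-(\id\otimes c)\zeta'$ lies in $\Asym$, and $c(\eta)=0$.
\end{enumerate}
\end{cor}
\begin{proof}\
\begin{enumerate}
\item This is a special case of Theorem \ref{theo:drop}.
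\item Let $f=\sum a_i\otimes b_i\in M^1(A)=N_d$.
Since $\sum(da_i)b_i=0$, we have $df=\sum(da_i)f_i$ with $f_i=1\otimes b_i-b_i\otimes1\in M^0$.
The form $db_i$ is a leading tensor of $f_i$, so $-\sum da_i\otimes db_i$ is a leading tensor of $f$.
By \eqref{eq:leading}, $c(\xi)$ is of first order if and only if $\xi\in\Asym$.
Finally, $c(\xi)(1)=0$ for every $\xi$.
\item For $\omega=a\,db$, equation \eqref{eq:leibniz} gives $Y_i(aX_i(b))=aY_i(X_i(b))+\langle(da)X_i(b),Y_i\rangle$. Sum over $i$.
\item Associativity of composition gives $c(\eta)=0$, and then (2) gives $\eta\in\Asym$.\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
Part (2) recovers the bracket theorem of \cite{Symbols}.
Sufficiency is Theorem 5.16 there.
Necessity is Proposition 5.33 there for flat $\Omega^1$, and in general it can be read off from the proof of Theorem 5.16.
The form of the Jacobi identity in (4) is the one familiar from \cite{BG}.
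\end{rmk}

\subsection{The enveloping algebra of the bracket}\label{ss:PBW}
We now ask whether every identity between vector fields follows from the bracket $c\colon\Asym\to\VF$.
We multiply operators in $\End(A)^{\mathrm{op}}$, which contains $A$ as the subalgebra of right multiplications.
Then $D^1=\Diff^1(A,A)$ is an $A$-bimodule.
As a right module, $D^1=tA\oplus\VF$, where $t=\id_A$.
The bimodule structure of $\VF$ in \cite{Symbols} is that of $D^1/tA$.
Let $D^0=A$, and let $D^n$ be the span of the products of $n$ elements of $D^1$.

\begin{defi}
The \emph{enveloping algebra} $U=\bigoplus U_n$ is the quotient of the tensor algebra $T_A(D^1)$ by the ideal generated by
\begin{equation}\label{eq:relations}
t\otimes\Delta-\Delta\otimes t\quad(\Delta\in D^1),\qquad\xi-c(\xi)\otimes t\quad(\xi\in\Asym).
\end{equation}
We put $K_n=\ker(U_n\to D^n)$ and $\Sym(\VF)=U/tU$.
\end{defi}

The element $t$ is central in $U$, and $\Sym(\VF)$ is the quotient of $T_A(\VF)$ by the ideal generated by the image of $\Asym$.

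\begin{lemma}\label{lemma:U}\
\begin{enumerate}
\item The elements \eqref{eq:relations} span the kernel $\mathcal{R}$ of the multiplication $D^1\otimes_AD^1\to D^2$.
\item We have $K_r=0$ for all $r\le n$ if and only if $\Sym^r(\VF)\to D^r/D^{r-1}$ is bijective for $1\le r\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}\
\begin{enumerate}
\item The elements \eqref{eq:relations} lie in $\mathcal{R}$.
Modulo those of the first kind, every tensor has the form $\xi+\Delta\otimes t$ with $\xi\in\VF\otimes\VF$ and $\Delta\in D^1$.
If it lies in $\mathcal{R}$, then $c(\xi)=-\Delta$ is of first order, so $\xi\in\Asym$ by Corollary \ref{cor:bracket}(2).
\item The exact sequence $U_{r-1}\xrightarrow{t}U_r\to\Sym^r(\VF)\to0$ maps onto $0\to D^{r-1}\to D^r\to D^r/D^{r-1}\to0$.
By the snake lemma, the kernel of $\Sym^r(\VF)\to D^r/D^{r-1}$ is $K_r/tK_{r-1}$.
Since $K_0=0$, the claim follows by induction.\qedhere
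\end{enumerate}
\end{proof}

Let $j^{(n)}=j\circ\dots\circ j\colon A\to P^{\otimes n}$, and let $P_n=Aj^{(n)}(A)$.

\begin{defi}\label{def:regular}
A first order calculus is \emph{regular} if $\Omega^1$ and $\Omega^2_{\max}$ are finitely generated projective as left modules and flat as right modules, and each $P_n$ is a direct summand of the left module $P^{\otimes n}$.
\end{defi}

\begin{theo}\label{theo:PBW}
Let $\Omega^1$ be regular, let $\Omega^2=\Omega^2_{\max}$, and let $n\ge2$.
\begin{enumerate}
\item $J^nA\cong\Hom_A(U_n,A)$ and $\Diff^n(A,A)=D^n$.
\item $\coker p^n_A\cong\Hom_A(K_n,A)$.
\item Suppose that $U$ is projective as a right module.
Then $J^nA$ represents if and only if $U_n\to\Diff^n(A,A)$ is bijective.
Moreover, $J^rA$ represents for all $r\le n$ if and only if the map
\[
\Sym^r(\VF)\longrightarrow\Symb^r(A,A)=\Diff^r(A,A)/\Diff^{r-1}(A,A)
\]
is bijective for $1\le r\le n$.
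\end{enumerate}
\end{theo}
\begin{proof}
Let $Q=\Omega^1\oplus\Omega^2$, with the componentwise right action and the left action $a(\omega,\eta)=(a\omega,da\wedge\omega+a\eta)$.
By \eqref{eq:eth}, $\eth\colon P^{\otimes2}\to Q$ is a surjective bimodule map.
Its kernel is $J^2A$, which equals $P_2$ by Corollary \ref{cor:two}.
Both $P$ and $Q$ are finitely generated projective on the left and flat on the right, being extensions of such bimodules.

We claim that, for every module $E$,
\begin{equation}\label{eq:intersection}
J^nE=\bigcap_{i=0}^{n-2}\ker(\eth_i\otimes\id_E)\subseteq P^{\otimes n}\otimes_AE,\qquad\text{where }\eth_i=\id^{\otimes i}\otimes\eth\otimes\id^{\otimes(n-2-i)}.
\end{equation}
By induction and the flatness of $P$, the kernels with $i\ge1$ intersect in $P\otimes_AJ^{n-1}E$.
By the flatness of $Q$, the module $Q\otimes_AJ^{n-2}E$ embeds in $Q\otimes_AP^{\otimes(n-2)}\otimes_AE$.
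The condition for $i=0$ is therefore the one defining $J^nE$, which proves the claim.
Under \eqref{eq:intersection}, $j^n$ becomes $j^{(n)}$.

For a bimodule $B$, put $B^*=\AHom(B,A)$.
If $B$ and $B'$ are finitely generated projective on the left, then so is $B'\otimes_AB$, and there is a natural isomorphism
\[
B^*\otimes_AB'^*\cong(B'\otimes_AB)^*,\qquad(\varphi\otimes\varphi')(u'\otimes u)=\varphi'(u'\varphi(u)).
\]
Since $P^*=D^1$, the modules $P^{\otimes n}$ and $(D^1)^{\otimes n}$ are dual to each other.
The pairing of $j^{(n)}(a)$ with $\Delta_1\otimes\dots\otimes\Delta_n$ is $\Delta_n\circ\dots\circ\Delta_1(a)$.
Hence the annihilator $P_n^\perp$ is the kernel of $(D^1)^{\otimes n}\to D^n$.
In particular, the transpose of $\eth$ has image $P_2^\perp=\mathcal{R}$.
\begin{enumerate}
\item The target of $\eth_i$ is projective, so $\ker\eth_i$ is the annihilator of the image of its transpose.
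By Lemma \ref{lemma:U}(1), these images add up to the kernel of $(D^1)^{\otimes n}\to U_n$.
Thus \eqref{eq:intersection} gives $J^nA\cong\Hom_A(U_n,A)$.
Since $P_n$ is a direct summand, every functional on it extends to $P^{\otimes n}$, and hence to $J^nA$.
So $D^n$ and $\Diff^n(A,A)$ both consist of the maps $\varphi\circ j^{(n)}$ with $\varphi\in P_n^*$.
\item The module $D^n\cong P_n^*$ is finitely generated projective, and $P_n=\Hom_A(D^n,A)$.
The sequence $0\to K_n\to U_n\to D^n\to0$ therefore splits, and its dual is $0\to P_n\to J^nA\to\Hom_A(K_n,A)\to0$.
\item A nonzero submodule of a projective module has a nonzero functional.
So by (2), $J^nA$ represents if and only if $K_n=0$.
Now apply (1) and Lemma \ref{lemma:U}(2).\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
For a regular calculus, the functor $\Diff^n(A,-)$ is always represented by the summand $P_n$ of $J^nA$, cf.\ \cite[Proposition 3.11]{Symbols}.
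What fails in the examples below is the equality $P_n=J^nA$, and with it the uniqueness of jet lifts.
\end{rmk}

\section{Quantum groups and graphs}\label{s:examples}
In this section $\bk$ is a field and all exterior algebras are maximal prolongations.

\subsection{Covariant calculi on Hopf algebras}
Let $A$ be a Hopf algebra with bijective antipode $S$, and write $x\triangleright a=a_{(1)}x(a_{(2)})$ for $x\in A^\circ$.
We use two standard facts \cite{Wor}, \cite[Chapters 13--14]{KS}.
First, a left-covariant bimodule is free on either side, on any basis of its invariant elements.
Second, finite-dimensional left-covariant calculi correspond to finite-dimensional right coideals $C\subseteq A^\circ$ containing the counit.
Here $da=\sum(x_i\triangleright a)\omega_i$, where $(x_i)$ is a basis of $\{x\in C\mid x(1)=0\}$ and $(\omega_i)$ is a basis of invariant forms.

Let $\mu_n\colon C^{\otimes n}\to A^\circ$ be the multiplication, and put
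\begin{equation}\label{eq:kappa}
\kappa_n=\dim\ker\mu_n-\dim\sum_{i=0}^{n-2}C^{\otimes i}\otimes\ker\mu_2\otimes C^{\otimes(n-2-i)}.
\end{equation}

\begin{prop}\label{prop:hopf}
Such a calculus is regular, and $U$ is free as a right module.
For $n\ge2$ and every module $E$, we have $\coker p^n_E\cong E^{\oplus\kappa_n}$ as vector spaces.
\end{prop}
\begin{proof}
The bimodules $\Omega^1$ and $\Omega^2_{\max}$ are left-covariant, so they are free of finite rank on both sides.
The map $A^\circ\otimes A\to\End(A)$ sending $x\otimes b$ to $a\mapsto(x\triangleright a)b$ is injective, because $S(a_{(1)})(x\triangleright a_{(2)})=x(a)1$.
It identifies $C\otimes A$ with $D^1$, and so $(D^1)^{\otimes n}=C^{\otimes n}\otimes A$.
Up to reversing the tensor factors, the multiplication $(D^1)^{\otimes n}\to D^n$ is $\mu_n\otimes\id_A$.
By Lemma \ref{lemma:U}(1), $U_n$ is free and $K_n$ is free of rank $\kappa_n$.

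Dually, $P^{\otimes n}=A\otimes(C^{\otimes n})^*$ and $j^{(n)}(a)=a_{(1)}\otimes\phi(a_{(2)})$ for a linear map $\phi\colon A\to(C^{\otimes n})^*$.
Since $S(a_{(1)})j^{(n)}(a_{(2)})=1\otimes\phi(a)$, we get $P_n=A\otimes\phi(A)$, which is a direct summand.
So the calculus is regular, and $\coker p^n_A$ is free of rank $\kappa_n$ by Theorem \ref{theo:PBW}.

Finally, $(\eth_i)_i$ and $p^n_A$ are morphisms of left-covariant bimodules, so their images and cokernels are free on the right.
By \eqref{eq:intersection}, $J^nE=J^nA\otimes_AE$.
Hence $\coker p^n_E=\coker p^n_A\otimes_AE\cong E^{\oplus\kappa_n}$.
\end{proof}

\subsection{Bicovariant calculi on quantum groups}
Let $G$ be a simply connected simple complex group, let $q>0$ be transcendental, and let $A=\mathcal{O}_q(G)$ over $\C$.
In this subsection, $V,W,X,X',Y$ denote finite-dimensional type $1$ modules over $U_q(\mathfrak{g})$.
We write $\Hom_q$ and $\End_q$ for intertwiners, and $\mathcal{B}^{\mathrm{c}}$ for the commutant of a set $\mathcal{B}$ of operators.
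Let $\psi$ be the braiding, and put $\Psi_{Y,X}=\psi_{X,Y}\psi_{Y,X}$.
For $\varphi\in\End(X)^*$, let $\ell_X(\varphi)\in A^\circ$ be the element acting on each $Y$ by $(\id\otimes\varphi)(\Psi_{Y,X})$.

We use the following known facts.
\begin{enumerate}
\item[(a)] The Hopf algebra $A$ is factorizable \cite{BS}. That is, $\ell_X(\varphi)=0$ if and only if $\varphi$ vanishes on the image of $U_q(\mathfrak{g})$ in $\End(X)$. By semisimplicity, this image is $\End_q(X)^{\mathrm{c}}$.
\item[(b)] Every module is unitarizable for the compact real form, compatibly with tensor products, and tensor product multiplicities are the classical ones \cite{KS}.
\item[(c)] For $W=\C\oplus V$, the image $C$ of $\ell_W$ is a right coideal containing the counit. It defines the standard bicovariant calculus $\Omega^1_V$ \cite{Jur,BS}.
\end{enumerate}
For $f\in\End_q(W\otimes W)$, let $f_i$ denote $f$ acting on the factors $i$ and $i+1$ of $W^{\otimes n}$.
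Let $\mathcal{E}_n\subseteq\End_q(W^{\otimes n})$ be the algebra generated by all the $f_i$.

\begin{theo}\label{theo:quantum}
For the calculus $\Omega^1_V$ and $n\ge2$, we have
\[
\kappa_n=\dim\mathcal{E}_n^{\mathrm{c}}-\dim\End_q(W^{\otimes n})^{\mathrm{c}}.
\]
For any $A$-module $E\ne0$, the module $J^nE$ represents if and only if $\mathcal{E}_n=\End_q(W^{\otimes n})$.
\end{theo}

The change of variables $\Theta_n$ in the proof is the matrix form of Majid's transmutation, cf.\ \cite{Maj}.

\begin{proof}
Let $\nu_n=\mu_n\circ\ell_W^{\otimes n}$, and let $B_n\subseteq\End(W)^{\otimes n}$ be the annihilator of $\ker\nu_n$.
For $1\le i<n$, put
\[
B_{n,i}=\End(W)^{\otimes(i-1)}\otimes B_2\otimes\End(W)^{\otimes(n-i-1)}.
\]
The preimages under $\ell_W^{\otimes n}$ of the two spaces in \eqref{eq:kappa} have the annihilators $B_n$ and $\bigcap_iB_{n,i}$.
Hence
\begin{equation}\label{eq:kappaB}
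\kappa_n=\dim\bigcap_iB_{n,i}-\dim B_n.
\end{equation}

Let $s_i=(\psi_{W,W})_i$ and $\beta_i=s_{i-1}\cdots s_1=\psi_{W,W^{\otimes(i-1)}}\otimes\id$.
For $a\in\End(W)$, put $a^{[i]}=\beta_i(a\otimes\id)\beta_i^{-1}$, and define
\[
\Theta_n\colon\End(W)^{\otimes n}\longrightarrow\End(W^{\otimes n}),\qquad a_1\otimes\dots\otimes a_n\longmapsto a_1^{[1]}\cdots a_n^{[n]}.
\]
We first show that $\Theta_n$ is bijective.
Let $X=W^{\otimes(n-1)}$, and write $\psi_{W,X}=R\circ\mathrm{flip}$.
By induction, it suffices to show that $a\otimes b\mapsto(a\otimes\id)R(\id\otimes b)R^{-1}$ is bijective on $\End(X)\otimes\End(W)$.
This amounts to the invertibility of $R$ in $\End(X)^{\mathrm{op}}\otimes\End(W)$.
It holds because, in ordered weight bases, $R$ is the sum of an invertible diagonal operator and of terms strictly triangular in both factors.

Next we identify $\Theta_n(B_n)$.
The hexagon axioms and the braid identity $s_1s_2^2s_1=s_1^2s_2s_1^2s_2^{-1}$ give
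\[
\Psi_{Y,X\otimes X'}=(\Psi_{Y,X}\otimes\id)(\id\otimes\psi_{X',X})(\Psi_{Y,X'}\otimes\id)(\id\otimes\psi_{X',X})^{-1}.
\]
For dual bases $(a_k)$ of $\End(W)$ and $(\varphi_k)$ of $\End(W)^*$, we have $\Psi_{Y,W}=\sum\ell_W(\varphi_k)\otimes a_k$.
By induction,
\[
\Psi_{Y,W^{\otimes n}}=\sum\ell_W(\varphi_{k_1})\cdots\ell_W(\varphi_{k_n})\otimes\Theta_n(a_{k_1}\otimes\dots\otimes a_{k_n}).
\]
In other words, $\ell_{W^{\otimes n}}=\nu_n\circ\Theta_n^*$.
By (a), it follows that
\begin{equation}\label{eq:ThetaB}
\Theta_n(B_n)=\End_q(W^{\otimes n})^{\mathrm{c}}.
\end{equation}

We now claim that $\Theta_n(B_{n,i})$ is the commutant of $\{f_i\mid f\in\End_q(W\otimes W)\}$.
By \eqref{eq:ThetaB} for $n=2$, both spaces have dimension $(\dim W)^{2n-4}\dim B_2$.
It is therefore enough to show that $f_i$ commutes with $\Theta_n(B_{n,i})$, which we do factor by factor.
\begin{itemize}
\item For $k<i$, the operators $f_i$ and $a^{[k]}$ act on different tensor factors.
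\item For $k>i+1$, naturality of $\psi$ gives $f_i=\beta_kf_{i+1}\beta_k^{-1}$. Since $f_{i+1}$ commutes with $a^{[1]}$, the operator $f_i$ commutes with $a^{[k]}$.
\item Let $\gamma=\beta_is_i\cdots s_2=\psi_{W\otimes W,W^{\otimes(i-1)}}\otimes\id$.
Conjugation by $\gamma$ sends $f_1$, $s_1$, $a^{[1]}$ to $f_i$, $s_i$, $a^{[i]}$, and hence sends $b^{[2]}$ to $b^{[i+1]}$.
For $\sum a\otimes b\in B_2$, the operator $\sum a^{[1]}b^{[2]}$ commutes with $f_1$ by \eqref{eq:ThetaB}.
So $\sum a^{[i]}b^{[i+1]}$ commutes with $f_i$.
\end{itemize}
Thus $\Theta_n(\bigcap_iB_{n,i})=\mathcal{E}_n^{\mathrm{c}}$, and \eqref{eq:kappaB} gives the formula for $\kappa_n$.

By (b), both $\mathcal{E}_n$ and $\End_q(W^{\otimes n})$ are closed under adjoints, so each equals its double commutant.
Hence $\kappa_n=0$ if and only if they coincide, and Proposition \ref{prop:hopf} completes the proof.
\end{proof}

\begin{cor}\label{cor:list}
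Let $E\ne0$ be an $\mathcal{O}_q(G)$-module, let $n\ge2$, and consider the calculus $\Omega^1_V$.
\begin{enumerate}
\item For $G=SL_m$, $m\ge3$, and the vector representation, $\kappa_n=\binom{m^2+n-m}{m^2}$. So $J^nE$ represents if and only if $n<m$.
\item For $G=\mathit{Spin}_{2m+1}$, $m\ge2$, and the vector representation, $J^nE$ represents if and only if $n\le m$.
\item The module $J^nE$ represents for all $n$ in the following cases: $SL_2$ with any nontrivial irreducible $V$, $Sp_{2m}$ with the vector representation, and $G_2$ with the $7$-dimensional representation.
\end{enumerate}
\end{cor}
\begin{proof}
For each listed $V$ and every $a$, the algebra $\End_q(V^{\otimes a})$ is generated by the braidings of adjacent factors.
This is the theorem of Lehrer and Zhang on strongly multiplicity free modules \cite{LZ}.
It is stated there for an indeterminate $q$.
It asserts an equality of ranks of matrices defined over the field generated by a root of $q$ over $\mathbb{Q}$, so it also holds for transcendental $q$.

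Write $W^{\otimes n}=\bigoplus_{I\subseteq\{1,\dots,n\}}V_I$, where $V_I\cong V^{\otimes|I|}$ has $V$ in the positions $I$ and $\C$ elsewhere.
Put $\rho=1$ if $V$ occurs in $V\otimes V$.
Otherwise, put $\rho=2$ if $\C$ occurs in $V\otimes V$, and $\rho=0$ if it does not.
We claim that
\begin{equation}\label{eq:En}
\mathcal{E}_n=\bigoplus_{|I|-|I'|\in\rho\mathbb{Z}}\Hom_q(V_I,V_{I'}).
\end{equation}
The right side is an algebra containing the generators of $\mathcal{E}_n$.
Conversely, $\mathcal{E}_n$ contains the projections onto the $V_I$, the maps exchanging adjacent factors $\C$ and $V$, and the braidings.
By \cite{LZ}, it contains all summands with $|I|=|I'|$.
If $|I|-|I'|$ is a positive multiple of $\rho$, then projecting repeatedly from $V\otimes V$ onto $V$ or $\C$ exhibits $V_{I'}$ as a retract of $V_I$ through maps in $\mathcal{E}_n$.
Every intertwiner between $V_I$ and $V_{I'}$ is a product of one of these two maps and an element of $\End_q(V_I)$.
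This proves \eqref{eq:En}.
\begin{enumerate}
\item Here $\rho=0$, so $\mathcal{E}_n^{\mathrm{c}}\cong\prod_{a=0}^n\End_q(V^{\otimes a})^{\mathrm{c}}$.
Its dimension is $\sum(\dim V_\lambda)^2$, summed over the partitions $\lambda$ with at most $m$ rows and $|\lambda|\le n$.
The dimension of $\End_q(W^{\otimes n})^{\mathrm{c}}$ is the same sum restricted to $\lambda_m=0$.
Removing a full column from the remaining partitions, and using the Cauchy identity, we get
\[
\kappa_n=\sum_{|\lambda|\le n-m}(\dim V_\lambda)^2=\binom{m^2+n-m}{m^2}.
\]
\item Here $\rho=2$.
By the invariant theory of $SO_{2m+1}$, for odd $a+b$ we have $\Hom_q(V^{\otimes a},V^{\otimes b})\ne0$ if and only if $a+b\ge2m+1$.
The largest odd value of $a+b$ with $a,b\le n$ is $2n-1$.
\item For $G_2$, and for $SL_2$ with $\dim V$ odd, we have $\rho=1$.
In the other cases $\rho=2$, and a central element of $G$ acts on $V$ by $-1$.
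So there are no intertwiners between tensor powers of different parity.\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
The identity responsible for (1) is the braided determinant relation, which is known from \cite{Maj,GM}.
For $m\ge3$, the maximal prolongation of this calculus is Woronowicz's exterior algebra \cite{Sch}.
The failure in (1) therefore concerns the exterior algebra in common use.
\end{rmk}

\subsection{Directed graphs}
By Corollary \ref{cor:two}, the jets of a maximal prolongation represent in the orders $0$, $1$, and $2$.
There is no other constraint.

\begin{theo}\label{theo:graphs}
Let $Z\subseteq\{3,4,\dots\}$ be any set.
There is a $\bk$-algebra $A$ with a first order calculus such that, for the maximal prolongation, $J^nA$ represents if and only if $n\notin Z$.
If $Z$ is finite, then $A$ can be chosen finite-dimensional.
\end{theo}
\begin{proof}
Consider first the algebra of functions on the vertices of a finite directed graph, with its usual calculus \cite[Chapter 1]{BM}.
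Thus $N_d$ consists of the functions of two vertices that vanish on the diagonal and on the arrows.
An \emph{$n$-walk} is a sequence $(x_0,\dots,x_n)$ in which each step is an arrow $x_i\to x_{i+1}$ or a pause $x_i=x_{i+1}$.
Then $P^{\otimes n}$ is the space of functions on $n$-walks, and $P_n$ consists of the functions depending only on the endpoints.

The algebra is semisimple, so the calculus is regular and $\ker\eth_i=P^{\otimes i}\otimes_AP_2\otimes_AP^{\otimes(n-2-i)}$.
By \eqref{eq:intersection}, the $n$-jets are the functions that are unchanged when one inner vertex of a walk is altered.
Call two $n$-walks equivalent if a sequence of such moves connects them.
Then the $n$-jets represent if and only if all $n$-walks with the same endpoints are equivalent.
The moves allow us to shift pauses, to pass across a square, and to replace two sides of a triangle by the third side and a pause.

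For $r\ge3$, let $\Gamma_r$ consist of the two paths
\[
s\to a_1\to\dots\to a_{r-1}\to z,\qquad s\to b_1\to\dots\to b_{r-1}\to z,
\]
together with the \emph{rungs} $a_i\to b_i$ for $1\le i<r$.
Up to shifting pauses, an $n$-walk is a directed path of length at most $n$, and it contains at most one rung.
Two paths that have the same endpoints and both contain a rung are equivalent, since the rung can be slid across squares.
A path from $s$ with a rung is equivalent to the rung-free path along the $b_i$, through the triangle $s,a_1,b_1$.
A path to $z$ with a rung is equivalent to the rung-free path along the $a_i$, through the triangle $a_{r-1},b_{r-1},z$.

For endpoints other than $(s,z)$, there is at most one rung-free path.
If paths of both kinds exist, they start at $s$ or end at $z$.
So all $n$-walks with such endpoints are equivalent.
From $s$ to $z$, there are no $n$-walks for $n<r$.
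For $n>r$, the paths with a rung are available, so all $n$-walks are equivalent.
For $n=r$ there are exactly two walks, and they differ in $r-1\ge2$ vertices.
Hence the $n$-jets of $\Gamma_r$ represent if and only if $n\ne r$.

Now let $(A_r,\Omega^1_r)$ be the calculus of $\Gamma_r$, and let $e_r$ be the unit of $A_r$.
Let $A$ be obtained by adjoining a unit to $\bigoplus_{r\in Z}A_r$, and let $\Omega^1=\bigoplus_{r\in Z}\Omega^1_r$.
Each $e_r$ is a central idempotent with $de_r=0$.
It therefore splits off the maximal prolongation of $\Omega^1_r$ as a direct factor of that of $\Omega^1$.
The jets and prolongations split accordingly, so $e_r\coker p^n_A=\coker p^n_{A_r}$.

For $w\in J^nA$, some finite sum $e$ of the $e_r$ fixes $\Sp w\in\Omega^1\otimes_AJ^{n-1}A$.
Then $\Sp((1-e)w)=0$, so $(1-e)w\in j^n(A)$ by Lemma \ref{lemma:spencer}.
Hence $\coker p^n_A=\bigoplus_{r\in Z}\coker p^n_{A_r}$, which is nonzero if and only if $n\in Z$.
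\end{proof}

\begin{rmk}
Moves across triangles and squares are familiar from the homotopy theory of directed graphs \cite{GLMY}.
Closely related congruences on paths describe the second magnitude homology \cite{IM}.
\end{rmk}

\end{document}
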